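# Quantization of the $GL_n$ Hitchin system from two commuting Hecke modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the global critically twisted differential operators on the stack of rank $n$ bundles on a curve form the algebra of functions on opers, and that every oper yields a Hecke eigenmodule. The proof is the same over every field of characteristic $\ne2$. It uses neither affine Lie algebras nor reduction modulo $p$. The quantum Hamiltonians commute because Hecke modifications at two distinct points commute.

## 1. Introduction

Let $k$ be a field of characteristic $\neq2$, and let $C$ be a smooth projective geometrically connected curve over $k$ of genus $g\ge2$. Let $\mathrm{Bun}=\bigsqcup_d\mathrm{Bun}^d$ be the stack of rank $n$ bundles on $C$, and $\underline{\mathrm{Bun}}$ its rigidification by the scalar automorphisms. Write $\mathcal D$ for the differential operators twisted by half the canonical class, $\mathrm{Op}$ for the scheme of marked $GL_n$-opers, and $H$ for the Hecke functor of the standard representation. These are defined in §2.

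**Theorem.**

(a) *For every $d\in\mathbb Z$ there is a canonical algebra isomorphism $\mathcal O(\mathrm{Op})\cong\Gamma(\underline{\mathrm{Bun}}^d,\mathcal D)$.*

(b) *Let $\chi\in\mathrm{Op}$ have residue field $k_\chi$ and local system $\mathcal L_\chi$. Then $M_\chi=\mathcal D\otimes_{\mathcal O(\mathrm{Op})}k_\chi$ is nonzero on every component and is a Hecke eigenmodule:*
$$H(M_\chi)\cong M_\chi\boxtimes_{k_\chi}\mathcal L_\chi .$$

This is the main theorem of Bezrukavnikov and Travkin [BT]. The proof also shows that $\mathcal D$ is flat over $\mathcal O(\mathrm{Op})$, and that the twice iterated isomorphism in (b) is symmetric away from the diagonal (compare [FGV, §1.1]).

**Previous proofs.** Beilinson and Drinfeld [BD] proved the corresponding result for semisimple groups over $\mathbb C$. They use representations of affine Lie algebras at the critical level, including the Feigin–Frenkel description of the centre [FF]. Later work on this route includes explicit central elements in type A [CT], the exposition [EL], and a study of the centre in positive characteristic [DL].

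The simplest proof for $GL_n$ known to us is that of [BT]. It has four ingredients:

1. A computation of $H(\mathcal D)$, using derived stacks and asymptotic $D$-modules on stacks.
2. The geometric Langlands equivalence in characteristic $p$ of [BB], built from Azumaya algebras and the Fourier–Mukai transform.
3. Finiteness and flatness of the $p$-curvature map on opers, proved for $p\nmid n!$ in an appendix by Bezrukavnikov, Chen and Zhu.
4. A spreading-out argument to reach characteristic zero.

**What is new.** The short argument of §5 replaces ingredients 2–4. In ingredient 1, the statement (Proposition 3 below) and the idea of passing to symbols are due to [BT], who credit [BD, §5.5]. We prove it with ordinary Koszul complexes on schemes. No result of [BT] is assumed, and the primes $2<p\le n$ need no special treatment.

In outline, $H(\mathcal D)$ has a tautological section $\psi$, which satisfies a *unique* monic differential equation $L\psi=0$ of order $n$ along $C$. The coefficients $h_j$ of $L$ are global operators on $\mathrm{Bun}$ whose symbols are the Hitchin Hamiltonians. Since modifications at distinct points commute, uniqueness gives $h_j\psi=\psi h_j$. Hence $[L,h_j]\psi=0$, and uniqueness again gives $[L,h_j]=0$.

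The equation $L\psi=0$ is an algebraic form of the oper equation for Hecke operators in [EFK], where the Beilinson–Drinfeld quantization is an input. It also resembles Baxter's equation for the $Q$-operator. We use it to define the Hamiltonians.

## 2. Definitions

Write $\omega$ and $T_C$ for the cotangent and tangent bundles of $C$. Write $K$ for the canonical bundle of $\mathrm{Bun}$, and put $N=n^2(g-1)+1$.

### 2.1. Twisted $D$-modules

We use the conventions of [BD, §1] and [BB, §3]. Differential operators on a smooth scheme $S$ are crystalline, so that $\operatorname{gr}D_S=\operatorname{Sym}T_S$. For a line bundle $\Lambda$, the twist $\Lambda^{1/2}$ is defined by half of its Atiyah algebroid, so no square root is needed. This is our only use of $\operatorname{char}k\ne2$.

A *chart* of a smooth stack is a smooth morphism to it from a scheme. A twisted $D$-module $M$ consists of twisted $D$-modules $M_S$ on all charts, compatible with pullback.

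For a chart $S\to\mathrm{Bun}$, let $D'_S$ denote the operators twisted by the pullback of $K^{1/2}$. The Lie algebroid $T_{S/\mathrm{Bun}}$ maps to $D'_S$. Scalar automorphisms act trivially on $K$, so this map factors through
$$\Theta_S=T_{S/\underline{\mathrm{Bun}}}=T_{S/\mathrm{Bun}}/\mathcal O_S,$$
a vector bundle of rank $\dim S-N$. By definition
$$\mathcal D_S=D'_S/D'_S\Theta_S .$$
This module is filtered by order, and $\operatorname{Hom}(\mathcal D,M)=\Gamma(\mathrm{Bun},M)$.

Thus $A=\Gamma(\mathrm{Bun},\mathcal D)=\prod_dA_d$ is an algebra. It acts on the right on $\mathcal D$ by $D$-module endomorphisms, and on the left on global sections of any twisted $D$-module. Since $\mathcal D$ is pulled back along the gerbe $\mathrm{Bun}\to\underline{\mathrm{Bun}}$, we have $A_d=\Gamma(\underline{\mathrm{Bun}}^d,\mathcal D)$.

### 2.2. The Hecke functor

Let $\mathcal H$ classify inclusions $E'\subset E$ with quotient of length one, supported at a point $x\in C$. Define
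$$q:\mathcal H\to\mathrm{Bun},\quad q=E',\qquad\qquad \pi:\mathcal H\to\mathrm{Bun}\times C,\quad \pi=(E,x).$$
The map $\pi$ is the $\mathbb P^{n-1}$-bundle of quotients $\lambda:E_x\to\mathcal O(1)=E/E'$. The map $q$ is smooth of relative dimension $n$.

With $E'$ fixed, the first-order deformations of $E$ are the lattices $(1+\epsilon u)E$ with $u\in\mathcal Hom(E',E)/\mathcal End(E)$. If $z$ is a local coordinate and $t=z-z(x)$, then
$$u=w\lambda/t,\qquad w\in\operatorname{Hom}(\mathcal O(1),E_x).\tag{1}$$
Hence the relative tangent bundle of $q$ is $W=E_x\otimes\mathcal O(-1)\otimes T_C$. The Euler sequence gives $\det W=\omega_\pi\otimes T_C^n$. Computing the canonical bundle of $\mathcal H$ through $q$ and through $\pi$, we get
$$q^*K\cong\pi^*(K\boxtimes T_C^{n-1})\otimes\omega_\pi^2.\tag{2}$$

Let $D_C$ denote the operators on $C$ twisted by $T_C^{(n-1)/2}$. (The exponent is printed as $n/2$ in the arXiv text of [BT]. The degree $(1-g)n(n-1)$ of the eigenvalue and the marking used there correspond to $(n-1)/2$, as does (2).)

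Let $Y$ be a chart of $\mathrm{Bun}\times C$, and put $P=Y\times_{\mathrm{Bun}\times C}\mathcal H$. Through $q$, the scheme $P$ is a chart of $\mathrm{Bun}$. By (2), the twist of $M_P\otimes\omega_\pi^{-1}$ is pulled back from $Y$. So this module has a relative de Rham complex, which we place in degrees $1-n,\dots,0$:
$$\mathrm{DR}(M)=\big[\wedge^{n-1}T_\pi\otimes M_P\to\dots\to T_\pi\otimes M_P\to M_P\big].$$
The Hecke functor $H=\pi_*q^![-n]$ is given by $H(M)_Y=R\pi_*\mathrm{DR}(M)$.

If $Y$ is affine and $P=Y\times\mathbb P^{n-1}$, this is the total Čech complex $\mathcal K_Y(M)$ of $\mathrm{DR}(M)$ for the standard cover of $\mathbb P^{n-1}$. Twisted operators on $Y$ act on it by differentiating in the first factor. When the cohomology of $H(M)$ lies in degree $0$, we regard $H(M)$ as a module.

A global section $m$ of $M$ gives a degree $0$ cocycle $q^*m$, whose class we denote by $[m]$. This construction is natural in $M$.

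### 2.3. Opers

A marked oper is a $D_C$-module $\mathcal L$ with a section $e$ such that $D_C^{<n}\to\mathcal L$, $\delta\mapsto\delta e$, is an isomorphism. The oper flag is $D_C^{\le i}e$, and $e$ is the marking. Giving $(\mathcal L,e)$ is equivalent, also in families, to giving the monic equation of order $n$ satisfied by $e$. Thus
$$\mathrm{Op}=\sigma^{-1}(1)\subset V:=\Gamma(C,\omega^n\otimes D_C^{\le n}),$$
where $\sigma:V\to k$ is the principal symbol.

The graded pieces of $\omega^n\otimes D_C^{<n}$ are, from the bottom, $\omega^n,\dots,\omega$. Since $H^1(C,\omega^i)=0$ for $i\ge2$,
$$\operatorname{gr}\ker\sigma=B:=\bigoplus_{i=1}^nH^0(C,\omega^i).$$
This is the Hitchin base, of dimension $N$. Choose a basis $v_1,\dots,v_N$ of $\ker\sigma$, with $v_j$ of order $n-e_j$, whose symbols $\bar v_j\in H^0(\omega^{e_j})$ form a basis of $B$. Let $b_1,\dots,b_N$ be the dual coordinates on $B$.

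### 2.4. Two elementary facts

**(F)** Let $\mathcal K$ be a complex with an increasing exhaustive filtration and $F_{-1}\mathcal K=0$. If $\operatorname{gr}\mathcal K$ has cohomology only in degree $0$, then so does $\mathcal K$, and $\operatorname{gr}H^0(\mathcal K)=H^0(\operatorname{gr}\mathcal K)$. This follows by induction from the long exact sequences for $F_{m-1}\subset F_m$.

**(K)** For a linear map from a vector bundle $\mathcal V$ to a sheaf of commutative algebras $\mathcal R$, let $\operatorname{Kos}(\mathcal V;\mathcal R)$ be the Koszul complex. Suppose that $\mathcal V'\subset\mathcal V$ is a subbundle and $\operatorname{Kos}(\mathcal V';\mathcal R)$ is exact in negative degrees. Then the natural map
$$\operatorname{Kos}(\mathcal V;\mathcal R)\to\operatorname{Kos}(\mathcal V/\mathcal V';\mathcal R/\mathcal V'\mathcal R)$$
is a quasi-isomorphism. Indeed, $\mathcal V$ splits locally, and the first complex is then a tensor product.

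## 3. The classical Hitchin map

By Serre duality, $T^*\mathrm{Bun}$ classifies pairs $(E,\phi:E\to E\otimes\omega)$. We fix the sign so that a deformation $(1+\epsilon u)E$ at $x$ pairs with $\phi$ to give $-\operatorname{Res}_x\operatorname{tr}(u\phi)$. The Hitchin map sends $(E,\phi)$ to the point $\beta\in B$ with
$$\det(\xi-\phi)=\xi^n+\beta_1\xi^{n-1}+\dots+\beta_n.$$

Call a chart $S$ of $\mathrm{Bun}$ *small* if it is nonempty, connected and affine, and $\Theta_S$ is free. The ring of functions on $S\times_{\mathrm{Bun}}T^*\mathrm{Bun}$ is then $R_S=\mathcal O(T^*S)/(\Theta_S)$.

The next lemma is classical [Hi, La, Gi, BD], and [BT] use these facts as known. We include the standard arguments to show that they hold in every characteristic.

**Lemma 1.**

(i) *If $S$ is small, a basis of $\Theta_S$ is a regular sequence in $\mathcal O(T^*S)$. Moreover $R_S$ is a free $\mathcal O(B)$-module with a homogeneous basis containing $1$.*

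(ii) *For every chart, $\operatorname{gr}\mathcal D_S=\operatorname{Sym}T_S/(\Theta_S)$.*

(iii) *For every sufficiently large quasi-compact open $\mathcal U\subset\mathrm{Bun}^d$, we have $\mathcal O(T^*\mathcal U)=\mathcal O(B)$. In particular, functions on $\mathrm{Bun}^d$ are constant.*

*Proof.* (i) Put $s=\dim S$. Over $\bar k$, let $Z\subset T^*S$ be a reduced irreducible component of the locus of nilpotent Higgs fields. Over a smooth dense open $Z^\circ\subset Z$, the kernels of the powers of $\phi$ form a flag of subbundles of $E$, which $\phi$ lowers. A tangent vector to $Z^\circ$ deforms $E$ by a cocycle preserving this flag, so it pairs to zero with $\phi$. Thus the Liouville form vanishes on $Z^\circ$, and so does its differential. Hence $Z^\circ$ is isotropic and $\dim Z\le s$.

The nilpotent locus is cut out in the smooth $2s$-dimensional scheme $T^*S$ by $s$ equations: a basis of $\Theta_S$ and lifts of $b_1,\dots,b_N$. Their Koszul complex is therefore exact in negative degrees. We may take them homogeneous of positive degree, so they form a regular sequence in any order. In particular the $b_j$ form a regular sequence in $R_S$. It follows that homogeneous lifts of a homogeneous $k$-basis of $R_S/(b_1,\dots,b_N)$ form an $\mathcal O(B)$-basis.

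(ii) The Spencer complex $D'_S\otimes\wedge^\bullet\Theta_S$ has $H^0=\mathcal D_S$ and associated graded $\operatorname{Kos}(\Theta_S;\operatorname{Sym}T_S)$. Apply (i) and (F).

(iii) We first check that the generic spectral curve $\Sigma\subset T^*C$, defined by $\xi^n+\sum\beta_i\xi^{n-i}=0$, is smooth. This is clear for $n=1$, so let $n\ge2$ and work over $\bar k$.

Being singular at a given point $(x,\xi)$ is an affine-linear condition on $\beta$. It has codimension at least $2$, since $\omega^{n-1}$ and $\omega^n$ are globally generated. It has codimension $3$ if $H^1(\omega^n(-2x))=0$. This vanishing holds unless $\omega^{n-1}\cong\mathcal O(2x)$, hence for all but finitely many $x$. So the singular spectral curves form a set of dimension at most $N-1$.

The curve $\Sigma$ is geometrically connected, since $h^0(\mathcal O_\Sigma)=\sum_{i=0}^{n-1}h^0(T_C^i)=1$. By the spectral correspondence [BNR, Prop. 3.6], Higgs bundles with smooth spectral curve $\Sigma$ are the direct images of line bundles on $\Sigma$. (Cayley–Hamilton makes $E$ an $\mathcal O_\Sigma$-module, torsion-free of rank one. This works in families and in any characteristic.) The generic fibre of $T^*\mathrm{Bun}^d\to B$ is therefore a $\mathbb G_m$-gerbe over a torsor under the Jacobian of $\Sigma$. It is quasi-compact, and its ring of functions is $k(B)$.

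Let $\mathcal U$ contain the image of this fibre, and let $f\in\mathcal O(T^*\mathcal U)$. On the generic fibre, $f=a/b$ with $a,b\in\mathcal O(B)$. By freeness, $bf=a$ in $R_S$ for every small chart $S$ of $\mathcal U$. Comparing coefficients of the basis element $1$ shows that $b$ divides $a$. Thus $f\in\mathcal O(B)$. ∎

## 4. One modification

We need the simplest case of Cayley's description of resultants by Koszul complexes. Let $\lambda:\mathcal O(-1)^n\to\mathcal O$ be the tautological surjection on $\mathbb P^{n-1}$.

**Lemma 2.** *Let $R$ be a commutative ring and $\mu$ an $n\times n$ matrix over $R$ whose determinant is a nonzerodivisor. Let $\operatorname{Kos}(\mu)$ be the Koszul complex of $\lambda\mu:\mathcal O(-1)^n\to\mathcal O$ on $\mathbb P^{n-1}_R$. Its hypercohomology is $R/(\det\mu)$, placed in degree $0$ and generated by the class of $1$.*

*Proof.* The term in degree $-i$ is a sum of copies of $\mathcal O(-i)$, for $0\le i\le n$. The only nonzero cohomology groups of the terms are $H^{n-1}(\mathcal O(-n))\cong R$ and $H^0(\mathcal O)=R$. So the hypercohomology spectral sequence has just one possible differential, $d(\mu):R\to R$.

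The complex $\operatorname{Kos}(\mathrm{id})$ is exact, so $d(\mathrm{id})$ is invertible. The map $\wedge^\bullet\mu:\operatorname{Kos}(\mu)\to\operatorname{Kos}(\mathrm{id})$ is the identity in degree $0$ and $\det\mu$ in degree $-n$. Hence $d(\mu)=d(\mathrm{id})\det\mu$. ∎

Put $\psi=[1]$, where $1\in\Gamma(\mathrm{Bun},\mathcal D)$.

**Proposition 3.** *The cohomology of $H(\mathcal D)$ lies in degree $0$. The $D$-module map*
$$c:\mathcal D\boxtimes D_C\to H(\mathcal D),\qquad 1\boxtimes1\mapsto\psi,$$
*restricts to an isomorphism $\mathcal D\boxtimes D_C^{<n}\cong H(\mathcal D)$. For the filtration by total order, $\operatorname{gr}\ker c$ is the ideal generated by $\det(\xi-\phi)$.*

*Proof.* The assertions are local. Let $S$ be small, and let $Y\subset S\times C$ be an affine open set on which $E$ is trivial and a local coordinate $z$ of $C$ is defined. Then $P=Y\times\mathbb P^{n-1}$. Write $\phi=\varphi\,dz$, and let $\xi$ be the symbol of $\partial_z$. By Lemma 1(ii),
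$$R:=\operatorname{gr}\Gamma(Y,\mathcal D\boxtimes D_C)=\mathcal O(T^*Y)/(\Theta_S)=R_0[\xi],$$
where $R_0=R_S\otimes_{\mathcal O(S)}\mathcal O(Y)$. The matrix $\varphi=\varphi(x)$ has entries in $R_0$.

*Step 1: pass to symbols.* Filter $\mathrm{DR}(\mathcal D)$ by the subcomplexes with terms $\wedge^iT_\pi\otimes F_{m-i}\mathcal D_P$. By Lemma 1(ii) for the chart $P$, its associated graded is, up to signs of the differentials,
$$\operatorname{Kos}\big(T_\pi;\operatorname{Sym}T_P/(\Theta_P)\big).$$
The relative tangent sequence of $P\to\mathcal H\xrightarrow{q}\mathrm{Bun}$, divided by the scalars, is
$$0\to\pi^*\Theta_S\to\Theta_P\to W\to0.$$

Apply (K) to $\Theta_P\oplus T_\pi\to\operatorname{Sym}T_P$, once with the subbundle $\Theta_P$ and once with $\pi^*\Theta_S\oplus T_\pi$. The first satisfies the hypothesis of (K) by Lemma 1(i). For the second, dividing by the regular sequence $T_\pi$ leaves $\pi^*\operatorname{Sym}T_Y$. This is flat over $\operatorname{Sym}T_S$, so Lemma 1(i) applies again. We obtain quasi-isomorphisms
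$$\operatorname{gr}\mathrm{DR}(\mathcal D)\ \longleftarrow\ \operatorname{Kos}(\Theta_P\oplus T_\pi;\operatorname{Sym}T_P)\ \longrightarrow\ \operatorname{Kos}(W;\pi^*R).\tag{3}$$
They are linear over $\mathcal O(T^*Y)$ and preserve $1$.

*Step 2: compute the map $W\to\pi^*R$.* This map takes a deformation of $E'\subset E$ with $E'$ fixed to the induced deformation of $(E,x)$, regarded as a linear function of $(\phi,\xi)$. Take $u=w\lambda/t$ as in (1). The deformation of $E$ contributes
$$-\operatorname{Res}_x\operatorname{tr}(u\phi)=-\lambda\varphi w.$$
The point $x$ is the zero of $\det(E'\to E)$, which is $t$ times a unit. The deformation multiplies this determinant by $1-\epsilon\operatorname{tr}u$, so it replaces $t$ by $t-\epsilon\lambda w$. Thus $x$ moves with velocity $(\lambda w)\partial_z$, which contributes $\xi\lambda w$. These formulas hold over any base ring, so the map is
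$$w\mapsto\lambda(\xi-\varphi)w .$$
The right side of (3) is therefore $\operatorname{Kos}(\xi-\varphi)$ on $\mathbb P^{n-1}_R$.

*Step 3: conclude.* The polynomial $\det(\xi-\varphi)$ is monic in $\xi$, hence a nonzerodivisor. By Lemma 2 and (F), the complex $\mathcal K_Y(\mathcal D)$ has cohomology only in degree $0$, with associated graded $R/(\det(\xi-\varphi))$.

The map $c$ is filtered, and $\operatorname{gr}c$ is linear over $\mathcal O(T^*Y)$ and sends $1$ to $1$. So $\operatorname{gr}c$ is the quotient map. It is bijective on $\bigoplus_{i<n}R_0\xi^i$. Hence $c$ is a filtered isomorphism on $\mathcal D\boxtimes D_C^{<n}$, and $\operatorname{gr}\ker c=\ker\operatorname{gr}c$. ∎

We keep the same notation for maps after tensoring them with $\omega^n$.

**Corollary 4.** *There is a unique $L\in A\otimes V$ with $(\mathrm{id}\otimes\sigma)L=1$ and $L\psi=0$. In particular there exists $v_0\in V$ with $\sigma(v_0)=1$. If we write*
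$$L=1\otimes v_0+\sum_{j=1}^Nh_j\otimes v_j,\qquad h_j\in A,$$
*then $h_j$ has order $e_j$ and symbol $b_j$.*

*Proof.* By Proposition 3, the kernel of $c$ on $\mathcal D\boxtimes(\omega^n\otimes D_C^{\le n})$ maps isomorphically to $\mathcal D\boxtimes\mathcal O_C$ under the principal symbol along $C$. Let $L$ be the preimage of $1$.

The symbol of $L$ for the total order is a multiple of $\det(\xi-\phi)$. If the total order exceeded $n$, this nonzero symbol would have degree $<n$ in $\xi$, which is impossible. So $L$ has total order $n$ and symbol
$$\det(\xi-\phi)=\xi^n+\sum_jb_j\,\bar v_j\,\xi^{n-e_j}.$$
The $\bar v_j$ are linearly independent, so the leading symbols of the terms $h_j\otimes v_j$ cannot cancel. The claim follows. ∎

## 5. Two modifications

We can apply $H$ to a module on $\mathrm{Bun}\times C$, treating the point $y\in C$ as a parameter. Write $x$ for the new point, and $H_xH_y(M)$ for the twofold transform of a module $M$ on $\mathrm{Bun}$. Let $\Delta\subset C^2$ be the diagonal. The next lemma is the familiar fact that modifications at distinct points commute.

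**Lemma 5.** *Suppose that $H_y(M)$ and $H_xH_y(M)$ lie in degree $0$. Away from $\Delta$, the swap $x\leftrightarrow y$ lifts naturally to the twisted $D$-module $H_xH_y(M)$. The lift fixes $[[m]]$ for every global section $m$ of $M$.*

*Proof.* Let $Y$ be a chart of $\mathrm{Bun}\times(C^2\setminus\Delta)$. Let $Q\to Y$ classify chains $E''\subset E'\subset E$ with $E/E'$ at $x$ and $E'/E''$ at $y$. Since $E'_y=E_y$,
$$Q=\mathbb P(E_x)\times_Y\mathbb P(E_y),$$
and $E''$ is the intersection of the kernels of the two quotients. Thus $Q$, and the chart $f:Q\to\mathrm{Bun}$ given by $E''$, are symmetric in $x$ and $y$.

Applying (2) twice identifies $f^*K\otimes\omega_{Q/Y}^{-2}$ with the pullback of $K\boxtimes T_C^{n-1}\boxtimes T_C^{n-1}$. The identifications obtained from the two orders differ by a unit on $\mathrm{Bun}\times(C^2\setminus\Delta)$. Such a unit is locally constant. Indeed, on each geometric fibre $C^2\setminus\Delta$, either it or its inverse extends to $C^2$, and functions on $\mathrm{Bun}^d$ are constant. So both orders give the same twisted structure and the same relative de Rham complex $\wedge^\bullet T_{Q/Y}\otimes M_Q$.

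Locally $Q=Y\times\mathbb P^{n-1}\times\mathbb P^{n-1}$, and the Čech–de Rham complex is a double complex with one direction for each projective factor. Take cohomology first in the $y$ direction, where it lies in degree $0$. This identifies the total cohomology with $H_xH_y(M)$, and the class of $f^*m$ with $[[m]]$. Both descriptions are symmetric in $x$ and $y$. ∎

By functoriality, $A$ acts on the right on $H(\mathcal D)$ by $D$-module endomorphisms. So each $a\in A$ gives two sections of $H(\mathcal D)$:
$$a\psi=c(a\boxtimes1)\qquad\text{and}\qquad\psi a=[a].$$

**Proposition 6.** *For all $i,j$ we have $h_j\psi=\psi h_j$ and $h_ih_j=h_jh_i$.*

*Proof.* Apply $H_x$ to $c$. This gives a $D$-module map
$$c_2:H_x(\mathcal D)\boxtimes D_C\to H_xH_y(\mathcal D),\qquad c_2(\psi a\boxtimes v)=[c(a\boxtimes v)],$$
where $D_C$ acts in the variable $y$. The functor $H_x$ involves no differentiation in $y$. So Proposition 3 shows that $H_xH_y(\mathcal D)$ lies in degree $0$, and that $c_2$ is an isomorphism on $H_x(\mathcal D)\boxtimes D_C^{<n}$.

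The section $[[1]]=c_2(\psi\boxtimes1)$ is killed by $L$ acting in the variable $x$, because $L\psi=0$. By Lemma 5, away from $\Delta$ it is also killed by $L$ acting in the variable $y$:
$$c_2\Big(\psi\boxtimes v_0+\sum_jh_j\psi\boxtimes v_j\Big)=0 .$$
On the other hand, $c(L)=0$ gives
$$c_2\Big(\psi\boxtimes v_0+\sum_j\psi h_j\boxtimes v_j\Big)=[c(L)]=0 .$$
Subtract these equations. Since $v_1,\dots,v_N$ have order $<n$, we get
$$\sum_j(h_j\psi-\psi h_j)\boxtimes v_j=0$$
away from $\Delta$. By Proposition 3, this is a section of the external product of $\mathcal D$ with a vector bundle on $C^2$, so it vanishes everywhere. The $v_j$ are linearly independent, hence $h_j\psi=\psi h_j$.

Now
$$Lh_i\psi=L(\psi h_i)=(L\psi)h_i=0=h_iL\psi.$$
Thus $c$ kills $[L,h_i]=\sum_j[h_j,h_i]\otimes v_j$. This element has order $<n$ along $C$, so it is zero by Proposition 3. ∎

## 6. Proof of the theorem

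**Part (a).** Write a point of $\mathrm{Op}$ as $v_0+\sum t_jv_j$, so that $\mathcal A:=\mathcal O(\mathrm{Op})=k[t_1,\dots,t_N]$. By Proposition 6 there is an algebra homomorphism
$$\rho:\mathcal A\to A,\qquad t_j\mapsto h_j .$$
It is the classifying map of the family of opers $L$, so it does not depend on the choice of $v_0,\dots,v_N$.

Let $\mathcal U\subset\mathrm{Bun}^d$ be as in Lemma 1(iii). Sections of $\mathcal D$ over $\mathcal U$ have finite order, because $\mathcal U$ is quasi-compact. Taking symbols gives an injective algebra map
$$\operatorname{gr}\Gamma(\mathcal U,\mathcal D)\hookrightarrow\mathcal O(T^*\mathcal U)=k[b_1,\dots,b_N].$$
The symbol of $h_j$ is $b_j$. By induction on the order, the monomials in the $h_j$ form a basis of $\Gamma(\mathcal U,\mathcal D)$. So $\mathcal A\to\Gamma(\mathcal U,\mathcal D)$ is an isomorphism for all large $\mathcal U$. Passing to the inverse limit gives $\mathcal A\cong A_d$.

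**Part (b).** For a small chart $S$, lift a homogeneous $\mathcal O(B)$-basis of $R_S$ to $\Gamma(S,\mathcal D_S)$. By induction on the order, the lifts form a basis of this right $\mathcal A$-module. Hence $\mathcal D$ is flat over $\mathcal A$, and $M_\chi$ is nonzero on every small chart.

Let $\mathcal L$ be the universal oper, that is, the quotient of $\mathcal A\otimes D_C$ by the left ideal locally generated by the equation $v_0+\sum t_jv_j$. As a sheaf it is $\mathcal A\otimes D_C^{<n}$. Since $L\psi=0$, the map $c$ factors through a $D$-module map
$$\mathcal D\boxtimes_{\mathcal A}\mathcal L\longrightarrow H(\mathcal D).\tag{4}$$
It is an isomorphism by Proposition 3. Since $h_j\psi=\psi h_j$, it carries the action of $\mathcal A$ on the source to the action induced by functoriality on the target.

Consequently $\mathcal K_Y(\mathcal D)$ is a bounded complex of flat $\mathcal A$-modules whose only cohomology is flat and lies in degree $0$. Its cohomology therefore commutes with $\otimes_{\mathcal A}k_\chi$. Since $\mathcal K_Y(M_\chi)=\mathcal K_Y(\mathcal D)\otimes_{\mathcal A}k_\chi$, the complex $H(M_\chi)$ lies in degree $0$, and (4) gives
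$$H(M_\chi)\cong H(\mathcal D)\otimes_{\mathcal A}k_\chi\cong M_\chi\boxtimes_{k_\chi}\mathcal L_\chi .$$
This proves the theorem. ∎

Finally, the iterated isomorphism $H_xH_y(M_\chi)\cong M_\chi\boxtimes\mathcal L_\chi\boxtimes\mathcal L_\chi$ sends $[[1]]$ to the generator $1\boxtimes e\boxtimes e$. Both sections are fixed by the swap, by Lemma 5. So this isomorphism is symmetric away from the diagonal, as claimed in §1.
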